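\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stab}{\operatorname{Stab}}

\begin{document}
\baselineskip=15.5pt
\title[Twisted conjugacy classes]{Twisted conjugacy classes in hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20E45, 20F65, 20F67, 20E36\\
Key words and phrases: Twisted conjugacy classes, $R_\infty$-property, hierarchically hyperbolic groups, lattices in products}


\begin{abstract}
An automorphism $\phi$ of a group $G$ determines the action $h.g=hg\phi(h)^{-1}$ of $G$ on itself. The group has the $R_\infty$-property if this action has infinitely many orbits for every $\phi$. We prove that every hierarchically hyperbolic group which is not virtually abelian has the $R_\infty$-property. The proof rests on a general criterion for automorphisms that induce quasi-isometries of a hyperbolic space. The criterion does not require acylindricity, and so it also applies to irreducible lattices in products and to actions on trees with arbitrary edge groups.
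\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\phi$ be an automorphism of a group $G$. Two elements $g,g'$ are {\it $\phi$-conjugate} if $g'=hg\phi(h)^{-1}$ for some $h\in G$. The number $R(\phi)$ of $\phi$-conjugacy classes is the {\it Reidemeister number} of $\phi$, and $G$ has the {\it $R_\infty$-property} if $R(\phi)=\infty$ for all $\phi\in Aut(G)$.

These classes label the fixed point classes of Nielsen theory. Fel'shtyn and Hill \cite{fh} conjectured that exponential growth forces $R(\phi)=\infty$. This is false for certain solvable groups \cite{gw}, but it has been confirmed for one family of non-positively curved groups after another. For example, Mubeena and Sankaran \cite{ms} proved it for irreducible lattices in semisimple Lie groups of higher rank. It is natural to ask whether non-positive curvature itself is responsible, the flat groups being the only exceptions.

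We answer this for the {\it hierarchically hyperbolic groups} of Behrstock, Hagen and Sisto \cite{bhs1}, \cite{bhs2}. This class contains the hyperbolic groups, mapping class groups, compact special groups, most $3$-manifold groups and many Artin groups. It also contains the cocompact lattices in products of trees and rank one symmetric spaces; see \cite{hughes}. Its members need not be linear, residually finite or acylindrically hyperbolic, and there is no general description of their automorphisms.

\begin{theorem}\label{main}
Let $G$ be a group with a hierarchically hyperbolic subgroup of finite index. If $G$ is not virtually abelian, then $G$ has the $R_\infty$-property.
\end{theorem}

Several cases were known. They include hyperbolic groups, by Levitt and Lustig \cite{ll} and Fel'shtyn \cite{fel}; mapping class groups \cite{fg}; right-angled Artin groups \cite{wit}; geometric $3$-manifold groups \cite{gsw}; and some further Artin and Coxeter groups \cite{sor}. Groups with infinitely many ends and many relatively hyperbolic groups are treated in \cite{five}, in part by means of \cite{gh}. The geometric proofs use a description of $Aut(G)$, or an isometric action of $G\rtimes_\phi\bz$ on a hyperbolic space (see \cite{sv}), or the structure theory of stable actions on $\br$-trees.

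We deduce Theorem \ref{main} from a criterion that asks only for a quasi-isometry. A symmetric set $K\subset G$ containing $1$ is an {\it approximate subgroup} if $KK\subset\Phi K$ for a finite set $\Phi$. An isometric action on a hyperbolic space is of {\it general type} if it has two loxodromic elements without a common fixed point at infinity. We call it {\it semi-acylindrical} if for each $\epsilon$ there are $R,N$ with the following property: when $d(x,y)\geq R$, the elements moving both $x$ and $y$ by at most $\epsilon$ lie in at most $N$ left cosets of some subgroup $Q$ with $\diam(Qx)\leq N$. Acylindrical actions have this property, and so do all actions on simplicial trees.

\begin{theorem}\label{criterion}
Let $G$ be generated by a finite set $S$, let $K\supset S$ be an approximate subgroup, and let $H_1,\ldots,H_l$ be finitely generated subgroups. Suppose that the Cayley graph $X$ of $G$ with respect to $K\cup H_1\cup\cdots\cup H_l$ is hyperbolic and that the action on $X$ is of general type. If $l>0$, assume also that the action is semi-acylindrical. Let $\phi\in Aut(G)$. If some positive power of $\phi$ is a quasi-isometry of $X$, then $R(\phi)=\infty$.
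\end{theorem}

The proof of Theorem \ref{criterion} depends on the growth of $\phi$ in $X$. If $\phi$ and $\phi^{-1}$ both grow exponentially, we play two limiting length functions against each other, using a form of Cooper's bounded cancellation \cite{cooper}. Otherwise we average the metrics on a limiting tree, following Paulin \cite{paulin}, and conclude by a variant of Delzant's lemma from \cite{ll}. For Theorem \ref{main} we write $G$ coarsely as a product. The action of $G$ on a factor may be far from discrete, which is why approximate subgroups appear. That $\phi$ permutes the non-Euclidean factors is shown in an asymptotic cone, by the method of Kapovich, Kleiner and Leeb \cite{kkl}. Their flats are replaced by products of Morse geodesics; compare \cite{hks}.

The necessary background is collected in \S2. Theorem \ref{criterion} is proved in \S3 and Theorem \ref{main} in \S4.

%%%%%%%%%%%%%%%%%%%%%%%
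\section{Hyperbolic and hierarchically hyperbolic spaces}

Hyperbolic spaces are geodesic, with hyperbolicity constant $\delta\geq1$. We write $(x|y)_z$ for the Gromov product and $\tau(g)$ for the stable translation length. The symbol $O(\delta)$ stands for a universal multiple of $\delta$, and $C$ for a constant which may change from line to line. The following facts are standard; see \cite{cdp}.

\smallskip
(A) For every isometry $g$ and point $x$, the number $\tau(g)$ differs from $\max\{0,d(x,g^2x)-d(x,gx)\}$ by at most $O(\delta)$. In particular $(gx|g^{-1}x)_x\geq d(x,gx)/2-O(\delta)$ if $g$ is not loxodromic.

(B) Let $g$ move both ends of a geodesic segment by at most $r$. At distance at least $10r+O(\delta)$ from the ends, $g$ is $O(\delta)$-close to a translation of length $\tau(g)$ along the segment. Hence a commutator of two such isometries moves the points at distance at least $20r+O(\delta)$ from the ends by at most $O(\delta)$.

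(C) Suppose that $(x_{i-1}|x_{i+1})_{x_i}\leq D$ and $d(x_i,x_{i+1})\geq 2D+O(\delta)$ for all $i$. Then $d(x_0,x_n)\geq n$ and $(x_0|x_n)_{x_i}\leq D+O(\delta)$. Also, a path whose subpaths of sufficiently great length are quasi-geodesics with given constants is a quasi-geodesic, with controlled constants.

(D) A quasi-isometry $f$ satisfies $(fx|fy)_{fz}\leq C((x|y)_z+1)$.

(E) If an action is not of general type, then either its orbits are bounded or a subgroup of index at most $2$ fixes a boundary point. A cobounded action on an unbounded space has a loxodromic element; see \cite[\S3]{ccmt}.
\smallskip

\begin{theorem}\label{mt}{\em (Maher--Tiozzo \cite[Theorem 1.4]{mt})}
If a finitely generated group has finitely many actions of general type on hyperbolic spaces, then some element is loxodromic in all of them. \hfill $\Box$
\end{theorem}

Indeed, they show that in each action the simple random walk is loxodromic with probability tending to $1$. (Each space may be replaced by a separable invariant subspace.)

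\begin{theorem}\label{cm}{\em (Culler--Morgan \cite[Theorems 3.7 and 4.5]{cm})}
The non-zero translation length functions of actions of a finitely generated group on $\br$-trees form a compact subset of the projective space of functions on the group. A minimal action of general type is determined, up to equivariant isometry, by its length function. \hfill $\Box$
\end{theorem}

For the definition of a hierarchically hyperbolic space $(F,\fs)$ we refer to \cite{bhs2}. The set $\fs$ of {\it domains} carries an orthogonality relation $\perp$ and a nesting order $\sqsubseteq$. The order has chains of bounded length and a largest element; the other domains are called {\it proper}. Each domain $V$ has a coarsely Lipschitz, coarsely onto projection from $F$ to a hyperbolic space $\mathcal CV$. We write $d_V(x,y)$ for the distance between projections, and call $V$ {\it unbounded} if $\mathcal CV$ is. A proper domain $V$ determines a uniformly bounded subset $\rho^V$ of the space of the largest domain, and $\rho^U,\rho^V$ are uniformly close if $U\sqsubseteq V$.

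We use the following from \cite{bhs2}, where $E$ is a constant of the structure.
\begin{itemize}
\item {\it Distance formula.} For each large threshold, $d(x,y)$ is comparable to the sum of those $d_V(x,y)$ which exceed it.
\item {\it Realization.} Every consistent tuple of coordinates is uniformly close to the tuple of projections of a point.
\item {\it Hierarchy paths.} Any two points are joined by a uniform quasi-geodesic whose projections are uniform unparametrized quasi-geodesics.
\item {\it Bounded geodesic image.} If $V$ is proper and $d_V(x,y)>E$, then $\rho^V$ is $E$-close to every geodesic between the projections of $x,y$ to the largest domain.
\item {\it Passing up.} For each $R$ there is $N$ such that, if $d_U(x,y)>E$ for $N$ distinct domains $U$, then one of them is properly nested in a domain $V$ with $d_V(x,y)>R$.
\item {\it Product regions.} Each $V$ determines a uniformly quasi-isometrically embedded product $\mathbf P_V=\mathbf F_V\times\mathbf E_V$. Its factors are hierarchically hyperbolic, and carry the coordinates nested in $V$ and orthogonal to $V$ respectively.
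\end{itemize}

A {\it hierarchically hyperbolic group} is a finitely generated group with such a structure on its Cayley graph, which it preserves with finitely many orbits of domains. Its bounded domains are therefore uniformly bounded. The property passes to subgroups of finite index. These groups have at most quadratic Dehn function \cite[Corollary 7.5]{bhs2}, so their asymptotic cones are simply connected \cite{pap}.

\begin{theorem}\label{eyries}{\em (Petyt--Spriano \cite[Theorem 3.2]{ps})}
A hierarchically hyperbolic group has a finite invariant set $\{W_1,\ldots,W_r\}$ of pairwise orthogonal unbounded domains such that every unbounded domain is nested in some $W_i$. \hfill $\Box$
\end{theorem}

\begin{theorem}\label{abd}{\em (Abbott--Behrstock--Durham \cite[Theorems 3.7 and 4.4]{abd}; see also \cite[\S4.1]{abr})}
Let $(F,\fs)$ be hierarchically hyperbolic, with uniformly bounded bounded domains. Form $X$ from $F$ by joining any two points that lie in a common slice $\mathbf F_U\times\{e\}$ with $\mathbf F_U$ and $\mathbf E_U$ both unbounded. Then $X$ is hyperbolic, and it is the space of the largest domain in a second hierarchically hyperbolic structure on $F$. The unbounded proper domains of this structure are the unbounded $V\in\fs$ with $\mathbf E_V$ unbounded, and they keep their projections. Its bounded domains are uniformly bounded, and a group preserving the first structure preserves the second. A quasi-geodesic with uniformly bounded projections to its proper domains is Morse. \hfill $\Box$
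\end{theorem}

Finally, every point in the ultralimit of a Morse quasi-geodesic separates the two halves of that ultralimit in the asymptotic cone \cite[Proposition 3.24]{dms}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{criterion}}

We keep the hypotheses of the theorem, with $S$ symmetric and $1\in S$. Write $|g|$ for the distance from $1$ to $g$ in $X$, and $(g|h)$ for the Gromov product at $1$. Put $\iota_x(g)=xgx^{-1}$. Let $\mathcal A$ be the group of automorphisms which are quasi-isometries of $X$. It contains the inner automorphisms, and it preserves the set of loxodromic elements. For $\alpha\in\mathcal A$ put $\lambda(\alpha)=\max_{s\in S}|\alpha(s)|$. We call $\alpha$ {\it centred} if $\lambda(\alpha)\leq\lambda(\iota_x\alpha)$ for all $x\in G$.

\begin{lemma}\label{elliptic}
Suppose that the action is semi-acylindrical. There is a constant $C$ such that, if a subgroup $H$ has no loxodromic element and is generated by elements of length at most $\lambda$, where $\lambda\geq1$, then $|h|\leq C\lambda$ for all $h\in H$.
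\end{lemma}

\begin{proof}
Let $B$ be such a generating set, symmetric and containing $1$. Take $\epsilon=O(\delta)$ as in (B), let $R,N$ correspond to $\epsilon$, and put $r=N\lambda$. Suppose that $h\in H$ and that $|h|/\lambda$ is very large.

Let $t\in B^N$. Neither $h$ nor $th$ is loxodromic, and $((th)^{-1}|h^{-1})\geq|h|-r$. So (A) and hyperbolicity give $(th|h)\geq(|h|-r)/2-O(\delta)$. Hence $t$ moves both ends of the first third of a geodesic $[1,h]$ by at most $r+O(\delta)$. As $\tau(t)=0$, by (B) there are points $x,y$ on this geodesic, with $d(1,x)\leq10r+O(\delta)$ and $d(x,y)=R$, which every $t\in B^N$ moves by at most $\epsilon$.

Thus $B^N$ lies in $N$ cosets of a subgroup $Q$ with $\diam(Qx)\leq N$. Two consecutive terms of the sequence $Q\subset BQ\subset\cdots\subset B^NQ$ must coincide, so $H\subset B^NQ$. Therefore $d(x,hx)\leq\epsilon+N$ and $|h|\leq20r+N+O(\delta)$, a contradiction.
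\end{proof}

\begin{lemma}\label{limit}
Let $\alpha_n\in\mathcal A$ be centred and let $\omega$ be a non-principal ultrafilter. The action of $G$ through $(\alpha_n)$ on $Y=\lim_\omega(X,1,d/\lambda(\alpha_n))$ is of general type.
\end{lemma}

\begin{proof}
The space $Y$ is hyperbolic. If $\lim_\omega\lambda(\alpha_n)=\infty$, it is a complete $\br$-tree. In that case $G$ has no fixed point, since the $\alpha_n$ are centred, and so the orbits are unbounded. If the lemma fails, (E) leaves two possibilities:

(a) $\lim_\omega\lambda(\alpha_n)<\infty$ and the orbits are bounded; here we put $G_1=G$;

(b) a subgroup $G_1$ of index at most $2$ fixes a point of $\partial Y$.

Let $M$ be large. Ping-pong in $X$ provides commutators $w_1,\ldots,w_M$ of elements of $G_1$, and sets $U_i^\pm\subset G$ at mutual distance greater than $2$, such that $w_i(G\setminus U_i^-)\subset U_i^+$ and $w_i^{-1}w_j$ is loxodromic for $i\neq j$. There is an integer $\epsilon$, independent of $M$, such that for $\omega$-almost all $n$ all the $\alpha_n(w_i)$ move some vertex $x$ by at most $\epsilon$. This is clear in case (a). In case (b) it follows from (B), because finitely many elements of $G_1$ have bounded displacement along a ray towards the fixed point. In that case we obtain two such vertices $x,y$, as far apart as we wish.

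Suppose first that $l=0$. Put $K'=\alpha_n^{-1}(xK^\epsilon x^{-1})$. This set is bounded in $X$ and contains the $w_i$. Moreover $K'K'$ is covered by $|\Phi|^{2\epsilon}$ left translates of $K'$, where $KK\subset\Phi K$. For bounded $Z\subset G$, let $v(Z)$ be the largest size of a subset of $Z$ with all distances greater than $2$. It is finite because $Z$ is covered by finitely many translates of $K$. It is also subadditive and left invariant. Let $Z\subset K'$ realize $v(K')$. Each point of $Z$ lies in at most one $U_i^-$, so the set $\bigcup_iw_i(Z\setminus U_i^-)$ shows that
\[(M-1)v(K')\leq v(K'K')\leq|\Phi|^{2\epsilon}v(K').\]
This is false for large $M$.

Now suppose that the action is semi-acylindrical, and let $R,N$ correspond to $\epsilon$. In case (b), take $M>N$. Then some $\alpha_n(w_i^{-1}w_j)$ with $i\neq j$ lies in a subgroup with bounded orbits, although it is loxodromic. In case (a), let $g$ be loxodromic. For $\omega$-almost all $n$ the elements $\alpha_n(g)^j$, $0\leq j\leq N$, move $1$ by at most $\epsilon$. They move the far away vertices $\alpha_n(g)^t$ by the same amounts. Thus a non-zero power of $\alpha_n(g)$ has bounded orbits, which is again impossible.
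\end{proof}

\begin{lemma}\label{lipschitz}
There is a constant $C$ such that, for all $\alpha\in\mathcal A$ and $g,x\in G$,

{\em (i)} $|x|\leq C\lambda(\iota_x^{-1}\alpha)$ if $\alpha$ is centred;

{\em (ii)} $|\alpha(g)|\leq C\lambda(\alpha)|g|$.
\end{lemma}

\begin{proof}
There is a constant $C$ such that, for every centred $\alpha$ and every $x\in G$,
\[(x|\alpha(s)x)\leq C\lambda(\alpha)\quad\text{for some }s\in S.\eqno(1)\]
Otherwise we would have sequences $\alpha_n,x_n$ for which the geodesics $[1,x_n]$ converge to a ray of $Y$ whose end is fixed by $G$, contrary to Lemma \ref{limit}. Since $(x|\alpha(s)x)\geq|x|-\lambda(\iota_x^{-1}\alpha)$ and $\lambda(\alpha)\leq\lambda(\iota_x^{-1}\alpha)$, we obtain (i).

By (i), it suffices to prove (ii) for centred $\alpha$ and for $g$ in $K$ or in some $H_i$. For $H_i$ this is Lemma \ref{elliptic}. For $K$, choose $k\in K$ for which $x=\alpha(k)$ is longest. As $k^{-1}Sk\subset\Phi^2K$, we have $d(x,\alpha(s)x)\leq|x|+C\lambda(\alpha)$ for all $s\in S$. So $(x|\alpha(s)x)\geq|x|/2-C\lambda(\alpha)$ for all $s$, and (1) gives $|x|\leq C\lambda(\alpha)$.
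\end{proof}

Fix $m\geq1$ with $\psi=\phi^m\in\mathcal A$. For $g\in G$ write
\[g_i=\phi^i(g),\qquad \hat g=g_0g_1\cdots g_{m-1}.\]
If $g$ and $g'$ are $\phi$-conjugate, then $\hat g$ and $\hat g'$ are $\psi$-conjugate. It therefore suffices to show that the elements $\hat g$ meet infinitely many $\psi$-conjugacy classes.

\begin{lemma}\label{generic}
Consider an action of $G$ of general type on a pointed hyperbolic space $Z$. There are a finite set $P\subset G$ and a constant $D$ with the following property. For each $w\in G$ there is $c\in PwP$ such that all positive words $u,v$ in $c_0,\ldots,c_{2m}$ satisfy $(u^{-1}|v)_Z\leq D$, and $|u|_Z$ is at least the number of letters of $u$.
\end{lemma}

Here $|\cdot|_Z$ and $(\cdot|\cdot)_Z$ are computed in the orbit of the base point.

\begin{proof}
We omit the subscript $Z$, and let $i,j$ range from $0$ to $2m$. By Theorem \ref{mt} there is $a\in G$ with all $a_i$ loxodromic. Stabilizers of boundary points have infinite index, so finitely many of their cosets cannot cover $G$, by B.~H. Neumann's lemma. Hence $a$ has $(2m+2)^2$ conjugates whose images under each $\phi^i$ have pairwise disjoint fixed sets. Let $P$ consist of their $n$th powers. There is $D_0$, independent of $n$, such that for each $y\in G$, each $i$ and each sign, at most one $p\in P$ has $(y|p_i^{\pm1})>D_0$.

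Given $w$, we can thus choose first $q\in P$ and then $p\in P$ so that
\[(w_i^{-1}|q_i),\quad(p_i^{-1}|w_iq_i),\quad(q_j^{-1}|p_i)\ \leq\ D_0\quad\text{for all }i,j.\]
Put $c=pwq$. Then $(c_i|p_i)\geq|p_i|-D_0$ and $(c_j^{-1}|q_j^{-1})\geq|q_j|-2D_0-\delta$. If $n$ was chosen large, the $|c_i|$ are large and $(c_j^{-1}|c_i)\leq D_0+2\delta$. Now apply (C).
\end{proof}

\begin{lemma}\label{drift}
Suppose given an action of $G$ on a hyperbolic space $Y$, points $o_0,o_1,\ldots\in Y$, and an action of general type on a pointed hyperbolic space $Z$. Suppose that for all $k\geq0$, $s\in S$ and $g\in G$,
\[d(o_k,o_{k+1})\leq C,\quad d(o_k,\psi^k(s)o_k)\leq C,\quad d(o_k,\psi^k(g)o_k)\geq|g|_Z/C-C.\]
Then $R(\phi)=\infty$.
\end{lemma}

\begin{proof}
By the first two inequalities,
\[\kappa(g)=\limsup_{k\to\infty}\ \frac1k\,d\big(o_0,\ g\psi(g)\cdots\psi^{k-1}(g)o_k\big)\]
is finite and depends only on the $\psi$-conjugacy class of $g$. Take $c$ from Lemma \ref{generic}, with $w=1$, and put $g=c^n$. The infinite word $\hat g\psi(\hat g)\psi^2(\hat g)\cdots$ is $c_0^nc_1^nc_2^n\cdots$. If $u$ is its prefix with $j$ letters, put $y_j=uo_k$, where $k=\lfloor j/mn\rfloor$.

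For $0\leq j'-j\leq mn$, the subword between positions $j$ and $j'$ is $\psi^k(v)$, where $v$ is a positive word with $j'-j$ letters in $c_0,\ldots,c_{2m-1}$. Therefore
\[(j'-j)/C-C\leq d(y_j,y_{j'})\leq C(j'-j)+C,\]
with $C$ independent of $n$. By (C), for large $n$ the sequence $(y_j)$ is a quasi-geodesic with constants independent of $n$. Thus $\kappa(\hat g)\to\infty$ as $n\to\infty$.
\end{proof}

Put $N_k=\lambda(\psi^k)$. By Lemma \ref{lipschitz} we have $N_{k+j}\leq CN_kN_j$, so $\lim_{k\to\infty}N_k^{1/k}$ exists. We say that $\psi$ {\it grows exponentially} if this limit exceeds $1$. A {\it norm} on $G$ is a non-negative, symmetric, subadditive function vanishing at $1$. It defines Gromov products in the usual way.

\begin{lemma}\label{cancellation}
If $\psi$ grows exponentially, there is an unbounded norm $|\cdot|_+$ on $G$ such that, for all $g,h\in G$,
\[|\psi(g)|_+\geq|g|_+\quad\text{and}\quad(g|h)_+\leq C((g|h)+1).\]
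\end{lemma}

\begin{proof}
Let $\beta_k$ be the supremum of $(\psi^kg|\psi^kh)$ over the pairs with $(g|h)=0$. For any pair, a geodesic $[g,h]$ contains a vertex $z$ with $|z|\leq(g|h)+O(\delta)$. Moving the base point to $z$ and using Lemma \ref{lipschitz}(ii), we get $(\psi^kg|\psi^kh)\leq\beta_k+CN_k((g|h)+1)$. With (D) this gives $\beta_{k+1}\leq\beta_k+CN_k$. Hence
\[(\psi^kg|\psi^kh)\leq C(N_0+\cdots+N_k)((g|h)+1).\eqno(2)\]

Choose $1<\nu<\mu<\lim N_k^{1/k}$. Since $N_k\mu^{-k}\to\infty$, there are infinitely many $k$ with $N_j\leq\mu^{j-k}N_k$ for all $0\leq j\leq k$. Take an ultralimit over these $k$, and put
\[|g|_+=\lim_\omega\ \frac1{N_k}\sum_{j=0}^k\nu^{k-j}|\psi^j(g)|.\]
This is finite, and it is a norm. It is at least $1$ on some $s\in S$. As $N_k\geq\mu^k$, we have $|\psi(g)|_+\geq\nu|g|_+$, so the norm is unbounded. The last inequality of the lemma follows by summing (2).
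\end{proof}

\noindent
{\it Proof of Theorem \ref{criterion}:}
First suppose that $\psi$ and $\psi^{-1}$ both grow exponentially. Let $|\cdot|_+$ and $|\cdot|_-$ be the norms given by Lemma \ref{cancellation} for $\psi$ and $\psi^{-1}$. Assume that $R(\phi)<\infty$. Given $w\in G$, take $c$ from Lemma \ref{generic} with $Z=X$, and put $g=\hat c$. Then $g=hx\psi(h)^{-1}$ for some $h\in G$, where $x$ lies in a finite set independent of $w$. The constants below do not depend on $w$ or $h$.

We have $(g^{-1}|\psi(g))\leq D$, so $(\psi^{-1}(g)^{-1}|g)\leq C$ by (D). By hyperbolicity, one of $(h|\psi^{-1}(g)^{-1})$ and $(h|g)$ is at most $C$. In the first case $(\psi(h)|g^{-1})\leq C$, so $(\psi(h)|g^{-1})_+\leq C$, and
\[|h|_++C\geq|hx|_+=|g\psi(h)|_+\geq|g|_++|\psi(h)|_+-C\geq|g|_++|h|_+-C.\]
Thus $|g|_+\leq C$. In the second case $(\psi^{-1}(h)|\psi^{-1}(g))_-\leq C$, and
\[|h|_-+C\geq|h\psi^{-1}(x)^{-1}|_-=|\psi^{-1}(g^{-1}h)|_-\geq|g|_-+|h|_--C.\]
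Thus $|g|_-\leq C$.

Since $(c_0^{-1}|c_1\cdots c_{m-1})\leq D$, we also have $|g|_\pm\geq|c|_\pm-C\geq|w|_\pm-C$. So there is $C_0$ with $\min\{|w|_+,|w|_-\}\leq C_0$ for all $w\in G$. Choose $u,v$ with $|u|_+>2C_0$ and $|v|_->2C_0$. Then $|u|_-$ and $|v|_+$ are at most $C_0$, so both norms of $uv$ exceed $C_0$. This is a contradiction.

As $R(\phi)=R(\phi^{-1})$, we may now assume that $\psi$ does not grow exponentially. Choose $x_k\in G$ so that $\alpha_k=\iota_{x_k}^{-1}\psi^k$ is centred, and put $L_k=\lambda(\alpha_k)$.

Next suppose that $(L_k)_{k\geq0}$ is bounded. Since $\lambda(\alpha_{k+1}\psi^{-1})$ is bounded, Lemma \ref{lipschitz}(i) gives $d(x_k,x_{k+1})\leq C$. For $k'>k$, the automorphism $\alpha_{k'-k}\alpha_k$ has the form $\iota_x^{-1}\alpha_{k'}$, and its value of $\lambda$ is bounded. So $|x|\leq C$, and $|\alpha_{k'}(g)|\leq C|\alpha_k(g)|+C$ for all $g$. Let $k'\to\infty$. The limit action $Z$ is of general type by Lemma \ref{limit}, and $|g|_Z\leq C|\alpha_k(g)|+C$ for all $k$. Lemma \ref{drift} applies with $Y=X$ and $o_k=x_k$.

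Finally suppose that $(L_k)_{k\geq0}$ is unbounded. Apply Lemma \ref{limit} to those $k$ for which $L_k\geq L_j$ whenever $0\leq j\leq k$. We obtain an action of general type on an $\br$-tree $T$. By (A) its length function is $\ell(g)=\lim_\omega\tau(\psi^kg)/L_k$.

For $j\in\bz$ the quasi-isometry $\psi^j$ induces a bi-Lipschitz homeomorphism of $T$. It intertwines the actions through $(\alpha_k)$ and $(\psi^j\alpha_k)$. Pulling back the metric, we get a $G$-invariant $\br$-tree metric $d_j$ on $T$, with the same arcs, whose length function is $\ell\circ\psi^j$. Every finite positive combination of the $d_j$ is again an $\br$-tree metric. Length functions add, because the axes are the same for all $d_j$.

For $j\geq0$ we have $\ell\circ\psi^j\leq CN_j\ell$ by Lemma \ref{lipschitz}(ii). By the choice of $k$, the number $\ell(\psi^{-j}g)$ is at most the $S$-length of $g$. Hence the series
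\[\ell_t=\sum_{j\in\bz}e^{-t|j|}\,\ell\circ\psi^j\]
converges for every $t>0$, and $e^{-t}\ell_t\leq\ell_t\circ\psi\leq e^t\ell_t$. By Theorem \ref{cm} each $\ell_t$ is a length function. Moreover, for some sequence $t\to0$, suitable multiples of $\ell_t$ converge to the length function $\ell_0\neq0$ of a minimal tree $T_0$. Clearly $\ell_0\circ\psi=\ell_0$.

Choose $g$ with $\ell_0(g)>0$. It is loxodromic on $T$, and it has a conjugate $h$ whose axis is disjoint from its own. For each $d_j$, the translation lengths of $gh$ and $gh^{-1}$ are at least twice that of $g$. So $\ell_0(gh)>0$ and $\ell_0(gh^{-1})>0$. This cannot happen if $G$ preserves a line or an end of $T_0$. Thus $T_0$ is of general type. By Theorem \ref{cm} it has an isometry $J$ with $Jg=\psi(g)J$ for all $g\in G$. Lemma \ref{drift} applies with $Y=Z=T_0$ and $o_k=J^ko$, where $o$ is the base point. \hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%
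\section{Proof of Theorem \ref{main}}

We begin with a topological lemma. An arc in a geodesic space $A$ is {\it separating} if each of its interior points separates its two ends in $A$. A {\it star} at $a$ is a finite union of separating arcs, its {\it arms}, leading from $a$ into distinct components of $A\setminus\{a\}$. Any two arms form a separating arc. We call $A$ {\it branching} if there is a star with three arms at every point.

Two separating arcs from $a$ into the same component agree near $a$. Indeed, their ends are joined by a path avoiding a ball about $a$, so the points of one arc in this ball lie on the other. We call the germ of such an arc a {\it direction} at $a$.

\begin{lemma}\label{product}
Let $A_1,\ldots,A_r$ be simply connected geodesic spaces. Suppose that $A_1,\ldots,A_b$ are branching and that the others are homeomorphic to $\br$. Let $f=(f_1,\ldots,f_r)$ be a self-homeomorphism of $Y=\prod A_i$. Then there are a permutation $\sigma$ of $\{1,\ldots,b\}$ and homeomorphisms $\bar f_i:A_i\to A_{\sigma(i)}$ such that $f_{\sigma(i)}(x)=\bar f_i(x_i)$ for $i\leq b$.
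\end{lemma}

\begin{proof}
Fix $x\in Y$ and put $y=f(x)$. A {\it model} at $x$ is a product of stars at the $x_i$, with at least three arms for $i\leq b$ and two arms for $i>b$.

{\it Step 1. If $\Theta$ is a model at $x$, then after shortening its arms $f(\Theta)$ lies in a model at $y$.}
We use homology with coefficients in $\bz/2$. Let $B$ be a product of separating arcs with $x$ in its interior. By the K\"unneth formula, $B$ defines a non-zero class in $H_r(Y,Y\setminus\{x'\})$ for each interior point $x'$. Choose small closed balls $U_j$ about the $y_j$ such that $\prod U_j$ misses $f(\partial B)$. The class of $f(B)$ in
\[H_r\big(Y,Y\setminus\textstyle\prod U_j\big)=\bigotimes_jH_1(A_j,A_j\setminus U_j)\]
is a finite sum of products of paths. Its image in $H_r(Y,Y\setminus\{y'\})$ is non-zero for $y'\in f(B)\cap\prod U_j$. So each coordinate $y_j'$ separates the ends of one of these paths.

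Apply this to the finitely many such $B$ that make up $\Theta$. We obtain finite sets $\Phi_j\subset A_j\setminus\{y_j\}$ such that, for $y'\in f(\Theta)$ near $y$, the point $y_j'$ separates two points of $\Phi_j$. Choose one point $p\in\Phi_j$ in each component of $A_j\setminus\{y_j\}$ that meets $\Phi_j$, and a geodesic $[y_j,p]$. A point close to $y_j$ does not separate two points of $\Phi_j$ in the same component. Hence either $y'_j=y_j$, or $y_j'$ separates $y_j$ from one of the chosen points $p$ and so lies on $[y_j,p]$. After shortening $\Theta$, the connected set $f_j(\Theta)$ is therefore a star at $y_j$. Adding arms if necessary proves Step 1.

{\it Step 2. The local form of $f$.}
The {\it cross} at $x$ is the set of $x'$ with $x'_i=x_i$ for some $i\leq b$. By invariance of domain, a point of a model near $x$ lies in the cross exactly when none of its neighbourhoods in the model embeds in $\br^r$. Apply Step 1 to $f$ and to $f^{-1}$. We find that a point of $\Theta$ near $x$ is in the cross at $x$ if and only if its image is in the cross at $y$.

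A choice of directions at $x_1,\ldots,x_b$ determines the germ of an {\it orthant}: the product of these directions, without their initial points, and of $\br^{r-b}$. Orthants are connected, so $f$ maps the orthants at $x$ bijectively to those at $y$. The closures of two orthants meet in dimension $r-1$ exactly when the two choices differ in one place. Thus $f$ induces an isomorphism between two Cartesian products of $b$ complete graphs. Such an isomorphism is given by a permutation $\sigma_x$ of the factors and by bijections between them. Intersecting closures of orthants, we obtain:

\smallskip
$(*)$ Let the $i$th coordinate, $i\leq b$, run through $x_i$ along a separating arc, the others being fixed, and put $j=\sigma_x(i)$. Near $x$, the coordinate $f_j$ passes from one component of $A_j\setminus\{y_j\}$ to another and equals $y_j$ only at $x$. The coordinates $f_{j'}$ with $j'\leq b$ and $j'\neq j$ are constant near $x$.
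\smallskip

{\it Step 3. Conclusion.}
By $(*)$, the index $j=\sigma_x(i)$ is locally constant, and so constant, along the interior of such an arc. The path $f_j$ is injective there. Otherwise it would contain a loop. Take a point of the loop farthest from its initial point. The nearby points on both sides are joined to the initial point by geodesics avoiding this farthest point, contrary to $(*)$.

Write $x=(a,e)$, with $a\in A_i$ and $e$ in the product of the other factors. Choose interior points $p_1,p_2,p_3$ of three arms of a star at $a$. We have shown that $f_j(a,e)$ separates the three points $f_j(p_k,e)$ pairwise. For $e'$ near $e$, it still separates the points $f_j(p_k,e')$ pairwise. These are then distinct, so $\sigma_{(a,e')}(i)=j$, and $f_j(a,e')$ also separates them pairwise. At most one point separates three given points pairwise, so $f_j(a,e')=f_j(a,e)$. By connectedness, $j$ and $f_j(a,e)$ do not depend on $e$.

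By $(*)$ applied to the other indices, $j$ is the only index at most $b$ for which $f_j(a,\cdot)$ is constant. This condition is closed in $a$, and $A_i$ is connected, so $j$ does not depend on $a$. This defines $\sigma$ and continuous maps $\bar f_i$. The same argument for $f^{-1}$ provides their inverses.
\end{proof}

Now let $G$ be a hierarchically hyperbolic group which fixes each of the domains $W_1,\ldots,W_r$ of Theorem \ref{eyries}. Let $S$ be a finite symmetric generating set containing $1$. For a large constant $\theta$, put
\[K_i=\{g\in G\mid d_V(1,g)\leq\theta\text{ for all }V\sqsubseteq W_i\}.\]
This set is symmetric and contains $S$. Let $F_i$ be the Cayley graph of $G$ with respect to $K_i$.

The $W_i$ are pairwise orthogonal, and the domains nested in none of them are uniformly bounded. So the coordinates nested in different $W_i$ can be realized independently. Let $p_i(g)\in G$ realize the coordinates of $g$ on the domains nested in $W_i$, and those of $1$ elsewhere. Then $p_i(g)\in gK_i$, and $p_i(g)\in K_j$ for $j\neq i$. By the distance formula, $p_i$ is Lipschitz from $F_i$ to $G$ with its word metric. It is therefore a quasi-isometry onto $\mathbf F_{W_i}$. In particular $p_i(K_iK_i)$ is finite, so $K_i$ is an approximate subgroup. The distance formula and realization also show that the diagonal map
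\[G\longrightarrow F_1\times\cdots\times F_r\eqno(3)\]
is a quasi-isometry.

Each $F_i$ has a $G$-invariant hierarchically hyperbolic structure, whose domains are those nested in $W_i$. Let $X_i$ be the space given by Theorem \ref{abd}. It is unbounded, since it has a coarsely Lipschitz map onto $\mathcal CW_i$. In the next two lemmas we drop the index $i$ and use the second structure on $F$.

By bounded geodesic image, a path in $F$ with bounded steps which is a quasi-geodesic in $X$ has uniformly bounded projections to the proper domains. It is therefore Morse. This applies to the orbit of a loxodromic element.

\begin{lemma}\label{line}
Either $F$ is quasi-isometric to $\br$, or the action on $X$ is of general type.
\end{lemma}

\begin{proof}
Suppose that the action is not of general type. By (E), there are a loxodromic element $a$ and a point $\xi=\lim_{n\to\infty}a^n$ fixed by a subgroup of index at most $2$. For each $g\in G$, one of the sequences $ga^{\pm n}$ also tends to $\xi$. Let $V$ be proper. For large $n$, bounded geodesic image gives $d_V(a^n,ga^{\pm n})\leq E$. Hence $d_V(1,g)\leq C$. Thus all proper domains are bounded, and $F\to X$ is a quasi-isometry.

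Suppose that $X$ is not quasi-isometric to $\br$. Then $G$ fixes $\xi$, and the horospheres about $\xi$ are unbounded. So infinitely many $u\in p(G)$ lie within a fixed distance of the horosphere through $1$. Given finitely many of them, choose $t\in p(G)$ far out near a ray towards $\xi$. The elements $t^{-1}ut$ then have uniformly bounded length in $F$. They also have length at most $3$ in the other factors of (3). So they lie in a fixed finite set. This bounds the number of the elements $u$, a contradiction.
\end{proof}

\begin{lemma}\label{type}
There are finitely generated subgroups $H_1,\ldots,H_l$, each fixing an unbounded proper domain, such that $X$ is equivariantly quasi-isometric to the Cayley graph with respect to $K\cup H_1\cup\cdots\cup H_l$. If $l>0$, the action is semi-acylindrical.
\end{lemma}

\begin{proof}
If all proper domains are bounded, take $l=0$. Otherwise choose $\theta_1$ large, and then $w$ large. For a proper domain $V$, put
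\[Z_V=\{x\in G\mid d_V(x,y)\geq2\theta_1\text{ for some $y$ with }d_F(x,y)\leq w\}.\]
We have $gZ_V=Z_{gV}$, and these sets cover $G$. If $Z_V\neq\emptyset$, then $V$ is unbounded and $Z_V$ is uniformly close to $\rho^V$ in $X$.

Each ball of $F$ meets only finitely many $Z_V$. To see this, note that if $Z_V$ meets a given ball, then $d_V(1,g)\geq\theta_1$ for some $g$ in a fixed larger ball. The larger ball is covered by finitely many translates $fK$, so $d_V(1,f)\geq\theta_1-\theta$ for one of these $f$. By the distance formula this leaves finitely many $V$.

Let $x,x'$ lie in a slice $\mathbf F_U\times\{e\}$ which is coned off in $X$. Since $\mathbf E_U$ is unbounded, it contains a point $e'$ at a prescribed large distance from $e$. By the distance formula, $d_V(e,e')$ is large for some $V\perp U$. If $w$ is large enough, the $1$-neighbourhood of the slice therefore lies in $Z_V$. Join $x$ to $x'$ by a chain with bounded steps in the slice, and apply $p$. We obtain $x_0,\ldots,x_n\in Z_V$, with $x_0\in xK$ and $x_n\in x'K$, such that $x_j^{-1}x_{j+1}\in S^c$ for a uniform constant $c$.

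Consider the finite graph whose vertices are the domains $V'$ with $1\in Z_{V'}$. It has an edge labelled $s\in S^c$ from $V'$ to $s^{-1}V'$ whenever both are vertices. The labels of the loops at $V'$ form a finitely generated subgroup of $\stab(V')$. Let $H_1,\ldots,H_l$ be these subgroups; they have bounded orbits in $X$. The domains $x_j^{-1}V$ form a path in the graph with label $x_0^{-1}x_n$. So $x^{-1}x'$ has bounded length with respect to $K\cup H_1\cup\cdots\cup H_l$. This proves the first assertion.

For the second we adapt the proof of \cite[Theorem 14.3]{bhs1}. Semi-acylindricity is preserved by equivariant quasi-isometries, and it suffices to check it for $x,y\in G$ with $d_X(x,y)=R$. Let $P$ be the set of elements moving $x$ and $y$ by at most $\epsilon$. They move the midpoint $o$ of $[x,y]$ by at most some $\epsilon'$ depending only on $\epsilon$. It is enough to find a proper domain $U$, with $\rho^U$ boundedly far from $o$, such that the set $\{gU\mid g\in P\}$ has bounded size. We can then take $Q=\stab(U)$.

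Put $\eta=2\epsilon'+C$ with $C$ large. The {\it level} of a domain is the largest size of a nested chain ending in it. Call a proper domain $V$ {\it $j$-large} if
\[\text{its level is at least }j,\qquad d_V(x,y)\geq10E,\qquad d_X(\rho^V,o)\leq j\eta.\]
Levels are bounded. So for large $R$, bounded geodesic image gives $d_V(x,gx)\leq E$ and $d_V(y,gy)\leq E$, for all $g\in P$ and all the domains $V$ near $o$ considered below.

Suppose that a $j$-large domain $U$ exists, and take $j\geq1$ maximal. For $g\in P$ we have $d_{gU}(x,y)\geq8E$ and $d_X(\rho^{gU},o)\leq j\eta+\epsilon'$. If there were too many distinct $gU$, passing up would give a domain $V$ properly containing one of them, with $d_V(x,y)>\max\{R,10E\}$. This $V$ would be proper and $(j+1)$-large, a contradiction. So $U$ is as required.

Suppose instead that there is no $1$-large domain. Take $z$ on a hierarchy path from $x$ to $y$ with $d_X(z,o)$ uniformly bounded. Let $g\in P$ and let $V$ be proper. If $d_X(\rho^V,o)>\eta-\epsilon'$, then $d_V(z,gz)\leq E$ by bounded geodesic image. Otherwise $d_V(x,y)$ and $d_{g^{-1}V}(x,y)$ are less than $10E$, so
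\[d_V(z,gz)\leq d_V(z,x)+d_V(x,gx)+d_{g^{-1}V}(x,z)\]
is uniformly bounded. Thus $d_F(z,gz)$ is bounded in terms of $\epsilon$. Choose $U$ with $z\in Z_U$. All the sets $Z_{gU}$ meet a ball of bounded radius, so $U$ is as required.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}:}
Let $\phi\in Aut(G)$. If $G_0$ is a characteristic subgroup of finite index, each $\phi$-conjugacy class of $G$ splits into finitely many $G_0$-orbits. So it suffices to show that the restriction of $\phi$ to $G_0$ has infinite Reidemeister number. We may therefore assume that $G$ is hierarchically hyperbolic and fixes each $W_i$.

If every $F_i$ were quasi-isometric to $\br$, then $G$ would be quasi-isometric to $\bz^r$ by (3), and so virtually abelian. By Lemma \ref{line} we may thus number the factors so that $X_1,\ldots,X_b$ are of general type, where $b\geq1$, and the remaining $F_i$ are quasi-isometric to $\br$.

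Take asymptotic cones at the base point $1$, with scaling factors $n$. By (3), the cone of $G$ is homeomorphic to $\prod A_i$, where $A_i$ is the cone of $F_i$. Hence each $A_i$ is simply connected. For $i>b$ it is a line. For $i\leq b$, take three loxodromic rays with distinct limits in $\partial X_i$. Any two of them form a Morse quasi-geodesic in $F_i$, so their ultralimits give a star with three arms. As $A_i$ is homogeneous, it is branching.

Apply Lemma \ref{product} to the homeomorphism induced by $\phi$, and let $m$ be the order of $\sigma$. Let $\psi$ be either $\phi^m$ or $\phi^{-m}$. On the first coordinate, $\psi$ induces a homeomorphism $\bar f$ of $A_1$ fixing the base point. Put $K=K_1$, and let $X$ be the Cayley graph of Lemma \ref{type} for the first factor. We show that $\psi(K)$ and the $\psi(H_j)$ are bounded in $X$.

First suppose that $K'=\psi(K)$ is unbounded. It is an approximate subgroup, so $K'K'\subset K'\Phi'$ for a finite set $\Phi'$. Since the action is of general type, there is a constant $D$ such that every $x\in G$ satisfies $(x|sx)\leq D$ for some $s\in\psi(S)$. Take $k\in K'$ very long, and such an $s$ for $x=k$. Then $sk\in k'\Phi'$ with $k'\in K'$. We have $(k|k')\leq C$ and $|k'|\geq|k|-C$, where $C$ does not depend on $k$.

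For any $g\in K'$, one of $k,k'$ has Gromov product at most $C+\delta$ with $g^{-1}$. Multiply $g$ on the right by that element, and then by an element of $\Phi'^{-1}$ so as to return to $K'$. The result has length at least $|g|+1$. Repeating this, we obtain $g_n\in K'$ with $|g_n|\geq n$ and with $S$-length at most a constant times $n$. The sequence $\psi^{-1}(g_n)\in K$ represents the base point of $A_1$, while the sequence $g_n$ does not. This is impossible, because $\bar f$ fixes the base point.

Next suppose that $\psi(h)$ is loxodromic for some $h\in H_j$. The powers of $\psi(h)$ form a Morse quasi-geodesic in $F_1$, so every point of its ultralimit separates the two halves in $A_1$. Applying $\bar f^{-1}$, we see that the same holds for the ultralimit of the powers of $h$. But $h$ fixes an unbounded proper domain $V$, so its powers stay boundedly close to $\mathbf P_V$. Both factors of $\mathbf P_V$ are unbounded, by Theorem \ref{abd}. So the ultralimit of $\mathbf P_V$ is a product of two non-degenerate path connected spaces, and no point separates it. This contradiction shows that $\psi(H_j)$ has no loxodromic element. By Lemma \ref{elliptic} it is bounded.

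Thus $\phi^m$ and $\phi^{-m}$ are both Lipschitz on $X$, and $\phi^m$ is a quasi-isometry. By Lemma \ref{type}, Theorem \ref{criterion} applies, and $R(\phi)=\infty$. \hfill $\Box$

\begin{remark}{\em
(i) Let a finitely generated group $G$ have an action of general type on a simplicial tree, with finitely many orbits of edges and finitely generated vertex groups. The tree is equivariantly quasi-isometric to the Cayley graph with respect to $S$ and representatives of the vertex groups. The action is semi-acylindrical: an element moving both ends of a long segment by at most $\epsilon$ takes a middle vertex to one of at most $2\epsilon+1$ vertices of the segment. Hence $R(\phi)=\infty$ whenever, for some $m\geq1$, both $\phi^m$ and $\phi^{-m}$ carry vertex groups into vertex groups. Nothing is assumed about the edge groups.\\
(ii) With $K=S$ and $l=0$, Theorem \ref{criterion} gives a proof of the theorem of Levitt, Lustig and Fel'shtyn which does not use the Rips machine.\\
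(iii) Virtually abelian groups must be excluded from Theorem \ref{main}, since $R(-id_\bz)=2$. We do not prove the corresponding statement for all CAT$(0)$ groups, or for all cocompactly cubulated groups. What is lacking there is an invariant hyperbolic Cayley graph of the kind provided by Lemma \ref{type}.
}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{abd} C. Abbott, J. Behrstock and M. G. Durham, {\it Largest acylindrical actions and stability in hierarchically hyperbolic groups}. With an appendix by D. Berlyne and J. Russell. Trans. Amer. Math. Soc. Ser. B {\bf 8} (2021) 66--104.
\bibitem{abr} C. Abbott, J. Behrstock and J. Russell, {\it Structure invariant properties of the hierarchically hyperbolic boundary}, arXiv:2208.07930.
\bibitem{bhs1} J. Behrstock, M. F. Hagen and A. Sisto, {\it Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. {\bf 21} (2017) 1731--1804.
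\bibitem{bhs2} J. Behrstock, M. F. Hagen and A. Sisto, {\it Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. {\bf 299} (2019) 257--338.
\bibitem{ccmt} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, {\it Amenable hyperbolic groups}, J. Eur. Math. Soc. {\bf 17} (2015) 2903--2947.
\bibitem{cooper} D. Cooper, {\it Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra {\bf 111} (1987) 453--456.
\bibitem{cdp} M. Coornaert, T. Delzant and A. Papadopoulos, {\it G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Mathematics {\bf 1441}, Springer, 1990.
\bibitem{cm} M. Culler and J. W. Morgan, {\it Group actions on $\br$-trees}, Proc. London Math. Soc. {\bf 55} (1987) 571--604.
\bibitem{dms} C. Dru\c{t}u, S. Mozes and M. Sapir, {\it Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. {\bf 362} (2010) 2451--2505.
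\bibitem{fel} A. Fel'shtyn, {\it The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite}, Zap. Nauchn. Sem. POMI {\bf 279} (2001) 229--240.
\bibitem{fg} A. Fel'shtyn and D. L. Gon\c{c}alves, {\it Twisted conjugacy classes in symplectic groups, mapping class groups and braid groups}, Geom. Dedicata {\bf 146} (2010) 211--223.
\bibitem{fh} A. Fel'shtyn and R. Hill, {\it The Reidemeister zeta function with applications to Nielsen theory and a connection with Reidemeister torsion}, K-Theory {\bf 8} (1994) 367--393.
\bibitem{five} F. Fournier-Facio, H. Iveson, A. Martino, W. Sgobbi and P. Wong, {\it Property $R_\infty$ for groups with infinitely many ends}, arXiv:2504.12002.
\bibitem{gh} A. Genevois and C. Horbez, {\it Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. {\bf 14} (2021) 963--991.
\bibitem{gsw} D. L. Gon\c{c}alves, P. Sankaran and P. Wong, {\it Twisted conjugacy in fundamental groups of geometric $3$-manifolds}, Topology Appl. {\bf 293} (2021).
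\bibitem{gw} D. L. Gon\c{c}alves and P. Wong, {\it Twisted conjugacy classes in exponential growth groups}, Bull. London Math. Soc. {\bf 35} (2003) 261--268.
\bibitem{hks} J. Huang, B. Kleiner and S. Stadler, {\it Morse quasiflats I}, arXiv:1911.04656.
\bibitem{hughes} S. Hughes, {\it Lattices in a product of trees, hierarchically hyperbolic groups and virtual torsion-freeness}, Bull. London Math. Soc. {\bf 54} (2022) 1413--1419.
\bibitem{kkl} M. Kapovich, B. Kleiner and B. Leeb, {\it Quasi-isometries and the de Rham decomposition}, Topology {\bf 37} (1998) 1193--1211.
\bibitem{ll} G. Levitt and M. Lustig, {\it Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000) 507--517.
\bibitem{mt} J. Maher and G. Tiozzo, {\it Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. {\bf 742} (2018) 187--239.
\bibitem{ms} T. Mubeena and P. Sankaran, {\it Twisted conjugacy classes in lattices in semisimple Lie groups}, Transform. Groups {\bf 19} (2014) 159--169.
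\bibitem{pap} P. Papasoglu, {\it On the asymptotic cone of groups satisfying a quadratic isoperimetric inequality}, J. Differential Geom. {\bf 44} (1996) 789--806.
\bibitem{paulin} F. Paulin, {\it Sur les automorphismes ext\'erieurs des groupes hyperboliques}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997) 147--167.
\bibitem{ps} H. Petyt and D. Spriano, {\it Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. {\bf 17} (2023) 479--500.
\bibitem{sor} I. Soroko, {\it Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving}, arXiv:2610.13904.
\bibitem{sv} I. Soroko and N. Vaskou, {\it Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups}, arXiv:2604.27526.
\bibitem{wit} T. Witdouck, {\it The $R_\infty$-property for right-angled Artin groups and their nilpotent quotients}, preprint, 2023.
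\end{thebibliography}
\end{document}
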